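# The percolation window on the square lattice stays open under a weak bias

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the model of Manna and Chatterjee a vacant bond between clusters of sizes $s_i$ and $s_j$ is chosen with weight $(s_is_j)^\alpha$. Their simulations on a square lattice of $N$ sites suggested that for every $\alpha<\alpha_c=0$ only $o(N)$ bonds are needed to take the largest cluster from size $N^{1/2}$ to $0.9N$. We prove that this is false: for all sufficiently small $|\alpha|$ the number of bonds is proportional to $N$. The reason is that for $-1/8<\alpha<0$ a single cluster spreads over the lattice, and confines all others to mesoscopic holes, while a positive fraction of the sites is still isolated. We also prove that no cluster of polynomial size forms in bounded time when $\alpha\le-1/2$, and that the loop-less order parameter jumps from 0 to 1 when $\alpha\le-1$.

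---

In ordinary percolation the largest cluster acquires its macroscopic size gradually, over a window of bond densities that does not shrink as the system grows [1]. A first order transition would compress this growth into a window of vanishing width. Simulations have difficulty separating the two cases, since a narrow window may or may not close in the thermodynamic limit.

Achlioptas, D'Souza and Spencer [2] reported such an 'explosive' transition for a rule that disfavours large clusters, and Ziff [3] studied the same rule on the square lattice. On the complete graph the transition was later argued [4] and proved [5] to be continuous. Manna and Chatterjee [6] introduced a different rule with a tunable exponent $\alpha$. They found numerically a first order transition for $\alpha<\alpha_c$, with $\alpha_c=-1/2$ for random graphs and $\alpha_c=0$ for the square lattice. The first value agrees with the rate equation analysis of Cho, Kahng and Kim [7]. To our knowledge the second has rested on simulations alone. Among related mathematical works, Aldous, Ong and Zhou [8] asked which merging rates of planar regions give an unbounded region in finite time. Berger et al. [9] proved blow-up in a lattice aggregation model when the activity of a cluster grows at least linearly with its size. The effect of stopping large planar clusters altogether is analysed in [10]. These results do not cover the present model.

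In this paper we show that the lattice value $\alpha_c=0$ is incorrect by the window criterion that was used to obtain it. Take an $L\times L$ square lattice with periodic boundaries and $N=L^2$ sites. All bonds are initially vacant. At each step one vacant bond is occupied, with probability proportional to $(s_is_j)^\alpha$, where $s_i$ and $s_j$ are the sizes of the clusters at its ends. In the loop-less version only bonds between different clusters are eligible. We write $\lambda=-\alpha>0$, and $s_m$ for the size of the largest cluster.

Two indicators are used in [6]. Let $\Delta$ be the number of steps from the last one with $s_m<N^{1/2}$ to the first one with $s_m>\kappa N$. The gap $\delta_\kappa(\alpha)$ is the limit of $\langle\Delta\rangle/N$, and the transition is called first order when $\delta_{0.9}=0$. The jump $g(\alpha)$ is the limit of the mean largest increase of $s_m/N$ in one step. We do not assume that these limits exist: lower bounds refer to the lower limit and upper bounds to the upper limit.

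It is convenient to use a continuous time $t$. Give each bond an independent Poisson process of points $(t,\xi)$, with unit intensity on $[0,\infty)\times[0,1]$. When a point arrives on an eligible bond, the bond is occupied if $\xi\le(s_is_j)^{-\lambda}$. The sequence of occupied bonds then has exactly the law described above, and the two versions have the same clusters at all times. We call a bond *separating* as long as its ends lie in different clusters.

Let $\theta(p)$ be the density of the infinite cluster in ordinary bond percolation on $\mathbb Z^2$, and let 'w.h.p.' mean with probability tending to 1 as $N\to\infty$. Our results are the following; (A) and (B) hold both with and without loops.

**(A)** *Let $-1/8<\alpha<0$ and $8|\alpha|<\beta<1$. There is a time $T$, independent of $N$, such that w.h.p. from time $T$ on one cluster has at least $N^{1-\beta/2}$ sites and every other cluster has at most $N^\beta$ sites. The infimum $T_*(\alpha)$ of these times, over all such $\beta$, tends to $\ln2$ as $\alpha\uparrow0$.*

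**(B)** *For $-1/8<\alpha<0$ put $\kappa_*(\alpha)=\theta(1-e^{-T_*(\alpha)})$. Then $\kappa_*(\alpha)<1$,*
$$\delta_\kappa(\alpha)>0\quad\text{for all }\kappa\in(\kappa_*(\alpha),1),\qquad g(\alpha)\le\kappa_*(\alpha),$$
*and $\kappa_*(\alpha)\to0$ as $\alpha\uparrow0$. In particular $\delta_{0.9}(\alpha)>0$ on an interval $-\alpha_0<\alpha<0$, and $g(\alpha)\to0$ as $\alpha\uparrow0$.*

**(C)** *If $\alpha\le-1/2$, then for fixed $t$ and $\eta>0$ we have $s_m(t)<N^\eta$ w.h.p. If $\alpha\le-1$, the loop-less version has $\delta_\kappa(\alpha)=0$ for all $\kappa\in(0,1)$.*

A rise of the measured gap between $\alpha=-1/4$ and $0$ was attributed in [6] to finite size. By (B), the gap near $\alpha=0$ survives the thermodynamic limit.

A rough example, on which the proof does not rely, explains the number $1/8$. Let two clusters of diameter $\ell$ face each other along an interface of length $\ell$, with a layer of smaller clusters between them. All rates involved are at least of order $1/w$, where $w=\ell^{4\lambda}$. In unit time a fraction $1/w$ of the layer is absorbed, which creates $\ell/w$ direct contacts, and a fraction $1/w$ of these is then occupied. The two clusters merge quickly if $\ell\gg w^2$, that is, if $\lambda<1/8$.

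The difficulty is that a cluster may instead be enclosed by much larger ones, whose bonds are almost frozen. It then becomes part of the layer at the next scale, and we must show that this does not cost a new factor $w$ at every scale. The idea of joining large clusters by a sparse sprinkling of bonds comes from Benjamini, Häggström and Schramm and from Benjamini and Tassion [11]. Here the sprinkling weakens as the clusters grow.

We use the following facts about ordinary percolation [1,12]. The function $\theta$ is right-continuous, $\theta(1/2)=0$, and $\theta(p)<1$ for $p<1$. For $p<1/2$ the probability of an occupied path from the origin to distance $\ell$ is at most $e^{-c(p)\ell}$, with $c(p)>0$.

We also use a standard martingale bound. A *counter* is a process $R$, run over a fixed time interval, that starts at 0 and increases only when a Poisson point arrives. Each increment lies in $[0,1]$ and is determined by the bond, the point and the past. Let $\Lambda$ be the time integral of the conditional mean rate of increase of $R$. Since $1-e^{-y}\ge(1-e^{-1})y$ on $[0,1]$, the process $\exp[(1-e^{-1})\Lambda-R]$ is a supermartingale. The counter *fails at level $u$* if it ends with $\Lambda\ge u$ and $R\le\Lambda/4$. By Markov's inequality this has probability at most $e^{-u/3}$. A sum of counters using disjoint sets of bonds is again a counter, so for $j$ such counters
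$$P(\text{all }j\text{ fail at level }u)\le e^{-ju/3}.\tag{1}$$
This also holds conditionally on the history before they start.

We now prove (A). Fix $0<\beta<1$, $0<\epsilon\le1/10$ and $\sigma>\ln2$, and consider any $\lambda>0$ with
$$8\lambda(1+\epsilon)\le\beta(1-4\epsilon).\tag{2}$$
Such an $\epsilon$ exists whenever $8\lambda<\beta$. Starting from an integer $\ell_0$, define
$$\ell_{k+1}=\lfloor\ell_k^{1+\epsilon}\rfloor,\qquad r_k=\ell_k^{1-2\epsilon},\qquad \tau_k=\ell_k^{-\epsilon^2},$$
$$T_0=(2\ell_0)^{4\lambda}\sigma,\qquad T_{k+1}=T_k+2\tau_k .$$
The interval $(T_k,T_{k+1}]$ is *stage $k$*. We take $\ell_0$ large in terms of $\beta$, $\epsilon$ and $\sigma$ only, and then let $L\to\infty$.

Let $K$ be the last index with $\ell_K\le L^\beta/4$. For $k\le K$ a cluster is *$k$-small* if it fits in a square of $2\ell_k\times2\ell_k$ sites and *$k$-large* otherwise, and we put $w_k=\lceil(2\ell_k)^{4\lambda}\rceil$. By convention every cluster is $(K+1)$-small and $w_{K+1}=\lceil L^{4\lambda}\rceil$. With these choices the following rule holds for all $k\le K+1$.

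**(R)** *If a point with $\xi\le1/w_k$ arrives on a bond with both ends in $k$-small clusters, the bond is not separating afterwards.*

From (2), and from $L^\beta<4\ell_K^{1+\epsilon}$ when $k=K$, we get $w_k\le w_{k+1}\le4\ell_k^{1/2-2\epsilon}$ for $k\le K$. Therefore
$$w_k\le \frac{r_k}{2},\qquad u_k:=\frac{\tau_k^2r_k}{200\,w_{k+1}^2}\ge\frac{\ell_k^{\epsilon}}{3200}\ge1.\tag{3}$$

Identify each bond with the dual edge that crosses it. For a $k$-small cluster $X$, let $b_k(X)$ be the number of bonds joining $X$ to $k$-large clusters. Using the clusters at time $T_k$, give each bond $e$ the cost
$$c_k(e)=\begin{cases}\infty&\text{if $e$ is not separating},\\ w_k&\text{if $e$ joins two $k$-large clusters},\\ \min\{b_k(X),w_k\}&\text{if $e$ joins a $k$-small $X$ to a $k$-large cluster},\\ 0&\text{if $e$ joins two $k$-small clusters.}\end{cases}$$
The cost of a dual path is the sum of the costs of its bonds. Distances are measured in the maximum norm. A *$k$-exit path* from a dual vertex $x$ is a self-avoiding dual path from $x$, stopped when it first reaches distance $\ell_k$. We call $x$ *$k$-good* if every $k$-exit path from $x$ has $c_k$-cost at least $r_k$.

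Consider one stage $k\le K$. Drop the index from $\ell_k,r_k,\tau_k,w_k,u_k$, and write $w'=w_{k+1}$. 'Small' and 'large' refer to level $k$, and *huge* means $(k+1)$-large. Let $c'$ agree with $c_{k+1}$, except that a separating bond between a huge and a large cluster at time $T_{k+1}$ always costs $w'$. The main step is the following statement.

**(S)** *If $x$ is $k$-good, one can specify at time $T_k$ at most $18\ell^2$ counters with the following properties. They run during stage $k$ on bonds within distance $4\ell$ of $x$. If none fails at level $u$, every $k$-exit path from $x$ has $c'$-cost at least $\tau r/200$.*

To construct the counters, let $D(y)$ be the least $c_k$-cost of a dual path from $x$ to $y$. For each $y$ with $r/2\le D(y)<r$ choose a path $\gamma$ attaining it. Since $x$ is good, $\gamma$ stays within distance $\ell$ of $x$. So there are at most $9\ell^2$ such $y$, and we attach two counters to each.

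For each cluster $X$ that is small at time $T_k$, divide its bonds to large clusters into the set $E_X^+$ of those on $\gamma$ and the set $E_X^-$ of the others. Write $\partial X$ for the set of bonds with exactly one end in $X$. The symmetric difference $\gamma\triangle\partial X$ contains a dual path from $x$ to $y$, and its total cost is
$$c_k(\gamma)+(|E_X^-|-|E_X^+|)\min\{b_k(X),w\}.$$
Since $\gamma$ is cheapest, $|E_X^+|\le|E_X^-|$.

From these bonds we form disjoint *bundles*. A bundle is a pair of sets $F^+\subset E_X^+$ and $F^-\subset E_X^-$, each with at most $w$ bonds, and its *strength* is $m=|F^+||F^-|$. If $1\le|E_X^+|\le w$, take one bundle with $F^+=E_X^+$ and $|F^-|=\min\{|E_X^-|,w\}$. If $|E_X^+|>w$, take $\lfloor|E_X^+|/w\rfloor$ bundles with $|F^+|=|F^-|=w$. In both cases the total strength is at least half of $|E_X^+|\min\{b_k(X),w\}$, which is the contribution of $X$ to $c_k(\gamma)$. Hence, if $f_0$ bonds of $\gamma$ join two large clusters,
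$$f_0w+\sum_{\rm bundles}m\ \ge\ r/4.\tag{4}$$

The *outer end* of a bond in a bundle is its end outside the original set $X$. During the first half of the stage each bundle is *active* until it either settles or fires.

- It *settles* as soon as the cluster containing $X$ is huge, or in each of $F^+$ and $F^-$ at least half of the bonds have their outer end in a huge cluster.
- It *fires* when a point with $\xi\le1/w'$ arrives on one of its bonds whose outer end is not in a huge cluster. If that bond is in $F^\pm$, the bonds of the opposite set $F^\mp$ are declared *forced*.

The $f_0$ bonds above are forced from the start. When a bundle fires, neither end of the bond that was hit is in a huge cluster. By (R) this bond is not separating afterwards, and $X$ then belongs to a large cluster. Thus every forced bond has both ends in large clusters.

The first counter $R_1$ is the number of bonds forced by firing, divided by $w$. An active bundle has a set $F^\pm$ in which more than half of the bonds can cause it to fire. It therefore contributes at least
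$$\frac{|F^\pm|}{2w'}\cdot\frac{|F^\mp|}{w}=\frac{m}{2ww'}\tag{5}$$
to the mean rate of increase of $R_1$. The second counter $R_2$ runs in the second half of the stage. It counts the points with $\xi\le1/w'$ that arrive on forced bonds having no end in a huge cluster. All bonds involved lie on $\gamma$ or on the boundary of a small cluster touching $\gamma$, so they are within distance $4\ell$ of $x$.

Suppose now that no counter fails, and take a $k$-exit path from $x$ with finite $c'$-cost. Its bonds are separating throughout the stage, so each has $c_k$-cost at most $w$. Its last vertex has $D\ge r$. Let $y$ be its first vertex with $D(y)\ge r/2$, and let $\Gamma$ be the part of the path up to $y$. Then $D(y)<r/2+w\le r$, so we have constructed a path $\gamma$, bundles and counters for this $y$.

The set $\gamma\triangle\Gamma$ has even degree at every dual vertex and lies within distance $\ell$ of $x$. It therefore equals $\partial U$ for a set $U$ of sites inside a $2\ell\times2\ell$ square. All its bonds are separating at time $T_k$, so $U$ is a union of clusters at that time, and these clusters are small. It follows that $\Gamma$ contains the $f_0$ bonds of $\gamma$ between large clusters. It also contains $E_X^-$ if $X\subset U$, and $E_X^+$ otherwise. So $\Gamma$ contains $F^+$ or $F^-$ of every bundle. For a fired bundle it cannot contain the set that was hit. Consequently *$\Gamma$ contains every forced bond.*

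At the middle of the stage let $f$ be the number of forced bonds, and let $M_s$ and $M_a$ be the total strengths of the settled and the active bundles. A fired bundle forces at least $m/w$ bonds, so (4) gives
$$fw+M_s+M_a\ge r/4.\tag{6}$$

Assume first that $M_s\ge r/12$. Take a settled bundle, let $F$ be one of its two sets that lies in $\Gamma$, and let $F'$ be the other. Let $X'$ be the cluster containing $X$ at time $T_{k+1}$. If $X'$ is huge, each bond of $F$ has $c'$-cost $w'\ge|F'|$. If it is not, then $b_{k+1}(X')\ge|F'|/2$ and at least half of the bonds of $F$ join $X'$ to huge clusters, so each of these costs at least $|F'|/2$. In either case $F$ costs at least $m/4$. Hence $c'(\Gamma)\ge r/48$.

Assume next that $M_s<r/12$. We claim that
$$f\ge\frac{\tau r}{96w'}.\tag{7}$$
This is clear if $fw\ge r/12$. Otherwise $M_a\ge r/12$ by (6). A bundle active at the middle of the stage was active throughout the first half, so (5) gives $\Lambda_1\ge\tau r/(24ww')\ge u$. Since $R_1$ does not fail, $f\ge wR_1>w\Lambda_1/4$, which proves (7).

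Forced bonds lie on $\Gamma$ and remain separating, so $R_2=0$ by (R). If $f/2$ or more of them had no end in a huge cluster at time $T_{k+1}$, then (7) would give $\Lambda_2\ge\tau f/(2w')\ge u$, and $R_2$ would fail. So at least $f/2$ forced bonds join a huge cluster to a large one, and
$$c'(\Gamma)\ge fw'/2\ge\tau r/192.$$
This proves (S). When $k=K$ no cluster is huge and every separating bond has $c'=0$. In that case (S) says that no $K$-exit path from $x$ consists of separating bonds at time $T_{K+1}$.

Call $x$ *$k$-safe* if it is $k$-good and none of its counters fails. For $k<K$ we can pass from $c'$ back to $c_{k+1}$:
$$c'(e)=c_{k+1}(e)\quad\text{if a dual endpoint $z$ of $e$ is $k$-safe}.\tag{8}$$
The two costs can differ only if, at time $T_{k+1}$, the bond $e$ joins a huge cluster to a cluster $Y$ that is large but not huge. The huge cluster does not fit in a hole of $Y$, so $e$ lies on the dual circuit that forms the outer boundary of $Y$. Since $Y$ is large, this circuit contains a $k$-exit path from $z$. Each bond of that path has $c'$-cost $w'$ if it joins $Y$ to a huge cluster, and 0 otherwise. By (S) and (3), $b_{k+1}(Y)\ge\tau r/(200w')\ge w'$, which proves (8). This is why an enclosed cluster causes no loss at the next scale.

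For $k<K$ we next show the following.

**(G)** *If $x$ is not $(k+1)$-good, then within distance $\ell_{k+1}$ of $x$ there are two dual vertices, more than $8\ell$ apart, that are not $k$-safe.*

Suppose there is no such pair. For $1\le i\le I=\lfloor(\ell_{k+1}/\ell-1)/3\rfloor$, consider the shell of vertices whose distance from $x$ lies in $[(3i-1)\ell,(3i+1)\ell]$. The shells are disjoint, and at most four of them contain an unsafe vertex. Any $(k+1)$-exit path from $x$ visits a vertex at distance $3i\ell$ and continues from it with a $k$-exit path lying in the $i$th shell. By (S) and (8) its $c_{k+1}$-cost is at least
$$(I-4)\frac{\tau r}{200}\ \ge\ \frac{\ell^{\,1-\epsilon-\epsilon^2}}{800}\ \ge\ \ell^{\,1-\epsilon-2\epsilon^2}\ \ge\ r_{k+1}$$
for large $\ell_0$. So $x$ is $(k+1)$-good, and (G) follows.

It remains to estimate probabilities. Distant parts of the lattice interact through the cluster sizes, so we work with joint bounds. Put $q=6/\beta$. We claim that for every $k\le K$ and any $j$ dual vertices at mutual distances greater than $8\ell_k$,
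$$P(\text{none is $k$-good})\le\ell_k^{-qj},\tag{9}$$
$$P(\text{none is $k$-safe})\le(2\ell_k^{-q})^j.\tag{10}$$

For $k=0$, call a bond *early* if it receives a point with $t\le T_0$ and $\xi\le(2\ell_0)^{-4\lambda}$. Bonds are early independently, with probability $p=1-e^{-\sigma}>1/2$. An early bond cannot join two different 0-small clusters at time $T_0$, so it has $c_0\ge1$. A vertex that is not 0-good therefore has a 0-exit path with fewer than $r_0$ early bonds, and these events are independent for our $j$ vertices.

To bound one such event we use the thinning argument of [13]. Fix $p'\in(1/2,p)$ and retain each early bond with probability $p'/p$. With probability at least $(1-p'/p)^{r_0}$ the path loses all its early bonds. The bonds that are not retained early bonds form subcritical percolation on the dual lattice. The event thus has probability at most $(1-p'/p)^{-r_0}e^{-c\ell_0}$, with $c=c(1-p')$. For large $\ell_0$ this is less than $\ell_0^{-q}$, which proves (9) for $k=0$.

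To deduce (10) from (9), condition on the history up to $T_k$. The counters of different vertices in our set use disjoint bonds. By (1), (3) and a union bound, the probability that $i$ given good vertices each have a failing counter is at most $(18\ell_k^2e^{-u_k/3})^i\le\ell_k^{-qi}$. Summing over the $2^j$ possibilities for the set of good vertices gives (10).

To deduce (9) at level $k+1$, apply (G) to each of $j$ vertices that are more than $8\ell_{k+1}$ apart. The resulting $2j$ unsafe vertices are more than $8\ell_k$ apart. By (10) and a union bound over their positions, the probability is at most
$$\left[4(3\ell_{k+1})^4\ell_k^{-2q}\right]^j\le\ell_{k+1}^{-qj}$$
for large $\ell_0$, because $2q>(q+4)(1+\epsilon)$. This completes the induction.

Since $\ell_K^{1+\epsilon}>L^\beta/4$, we have $2N\ell_K^{-q}\to0$. So w.h.p. all dual vertices are $K$-safe. Then, from time $T_{K+1}$ on, no dual path of separating bonds reaches distance $\ell=\ell_K$ from its starting point.

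By planar duality every $4\ell\times\ell$ or $\ell\times4\ell$ rectangle of sites is then crossed lengthwise by non-separating bonds. The crossings of a horizontal and a vertical rectangle that form a cross share a site. Two horizontal rectangles that differ by a unit shift form a cross with the same vertical one. Hence all these crossings lie in one cluster $W$. It has at least $4\ell$ sites in each of at least $N/(16\ell^2)$ disjoint rectangles, so
$$|W|\ge N/(4\ell)\ge N^{1-\beta/2}.$$
A cluster of diameter at least $\ell$ crosses some rectangle in the short direction and so equals $W$. Every other cluster therefore has at most $\ell^2\le N^\beta$ sites. This proves the first part of (A), with
$$T=(2\ell_0)^{4\lambda}\sigma+2\sum_{k\ge0}\ell_k^{-\epsilon^2}.\tag{11}$$

For the second part take $\beta=1/2$ and $\epsilon=1/10$. Choose $\sigma$ close to $\ln2$, then choose $\ell_0$ so large that the sum in (11) is small, and finally let $\lambda\to0$. This order is allowed because $\ell_0$ does not depend on $\lambda$, and it gives $\limsup T_*\le\ln2$. Conversely, a bond occupied by time $t$ must have received a Poisson point. The process is thus contained in ordinary percolation with $p=1-e^{-t}$. For $t<\ln2$ this is subcritical and all diameters are $O(\ln L)$ w.h.p., so $T_*\ge\ln2$.

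We turn to (B). The properties of $\theta$ give $\kappa_*<1$ and $\kappa_*\to0$. The containment just mentioned also gives, at any fixed time,
$$s_m(t)\le[\theta(1-e^{-t})+o(1)]N\quad\text{w.h.p.}\tag{12}$$
To see this, apply the law of large numbers to the sites whose ordinary cluster has more than $h$ sites, a local property, and let $h\to\infty$.

Given $\kappa>\kappa_*$, choose $T_*<T<T'$ with $\theta(1-e^{-T'})<\kappa$. By (A) and (12), w.h.p. $s_m(T)>N^{1/2}$ and $s_m(T')<\kappa N$. Every bond occupied in $(T,T']$ then counts towards $\Delta$. Suppose that a bond receives its first point in $(T,T']$ and its six neighbouring bonds receive none by $T'$. Its ends are isolated when the point arrives, so it is occupied in either version. By the law of large numbers, w.h.p.
$$\Delta/N\ge2e^{-6T'}(e^{-T}-e^{-T'})-o(1).$$
Thus $\delta_\kappa>0$. For fixed $\kappa$ the same $T$ and $T'$ serve for all small $|\alpha|$, so the gap stays bounded away from zero as $\alpha\uparrow0$.

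A jump of $s_m$ before time $T$ is at most $s_m(T)$. A later jump is at most the size of the smaller merging cluster, which by (A) is $o(N)$ w.h.p. Using (12) and letting $T\downarrow T_*$ gives $g\le\kappa_*$. This proves (B).

A strong bias behaves differently, as stated in (C). Fix a site $v$ and an integer $n\ge1$, and let $m_n(t)=\langle s_v(t)^n\rangle$. By translation invariance, $Nm_n$ is the mean of $\sum_C|C|^{n+1}$, the sum being over clusters. A bond between clusters of sizes $s\le s'$ is occupied at rate $(ss')^{-\lambda}$ and increases this sum by at most $2^{n+1}s\,s'^{\,n}$. Assign each bond to its end in the larger cluster, so that each site receives at most four bonds. This gives
$$\frac{dm_n}{dt}\le2^{n+3}\langle s_v^{\,n-\mu}\rangle,\qquad\mu=\min\{2\lambda-1,\lambda\}.\tag{13}$$
For $\lambda\ge1/2$ we have $\mu\ge0$, and so $m_n(t)\le\exp(2^{n+3}t)$. Then $P(s_m\ge N^\eta)\le N^{1-\eta(n+1)}m_n(t)$, which tends to zero if $n$ is large enough. This is the first part of (C).

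For $\lambda\ge1$ we have $\mu=\lambda$. Take $n\ge\lambda$. Jensen's inequality in (13) shows that $m_n^{\lambda/n}$ grows at most linearly in time, so
$$\langle s_v(t)^\lambda\rangle\le1+2^{n+3}t.\tag{14}$$
Fix $h<N$, and let $Z(t)$ be the sum of $s_{v'}(t)^\lambda$ over the sites $v'$ within distance $h$ of $v$. Let the counter $R$ record the mergers of the cluster of $v$ up to time $t>1$. While $s_v\le h$, these occur at rate at least $h^{-\lambda}/Z$. On the event $s_v(t)\le h$ we therefore have $R<h$ and, by the Cauchy–Schwarz inequality,
$$\Lambda\ge h^{-\lambda}\int_1^t\frac{dt'}{Z(t')}\ge\frac{h^{-\lambda}(\ln t)^2}{J},\qquad J=\int_1^t\frac{Z(t')}{t'^2}\,dt'.$$
By (14), $\langle J\rangle\le C\ln t$, where $C$ depends only on $h$ and $\lambda$. So $J\le(\ln t)^{3/2}$ except with probability at most $C/\sqrt{\ln t}$. For large $t$, the bound (1) now gives
$$P(s_v(t)\le h)\le\frac{C}{\sqrt{\ln t}}+\exp\left(-\tfrac13h^{-\lambda}\sqrt{\ln t}\right),$$
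uniformly in $N$.

The mean number of clusters per site is at most $1/h+P(s_v(t)\le h)$. It can thus be made arbitrarily small at a fixed time, at which $s_m<N^{1/2}$ w.h.p. In the loop-less version the number of occupied bonds is $N$ minus the number of clusters. Hence only $o(N)$ steps remain once $s_m$ reaches $N^{1/2}$, and the order parameter passes from 0 to 1 at bond density $1/2$. This last deduction is the 'powder keg' argument of Friedman and Landsberg [14]. It completes the proof of (C).

Finally we state what remains open. The onset of large clusters in bounded time is located only between $\alpha=-1/2$ and $-1/8$. For the particular value $\kappa=0.9$ our constant $\alpha_0$ is not explicit. A positive gap does not prove that the order parameter is continuous in the bond density. The cluster $W$ might have vanishing density at first and later absorb the rest of the lattice in $o(N)$ steps, though only in pieces of size at most $N^\beta$. With loops and $\alpha\le-1$, our proof shows that the window contains $o(N)$ mergers, but it does not bound the number of bonds that close loops.

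In summary, an arbitrarily weak bias $(s_is_j)^\alpha$ does not close the percolation window on the square lattice. For $-1/8<\alpha<0$ one cluster confines all the others within a bounded time. As $\alpha\uparrow0$ this time approaches the critical time of ordinary percolation, the gap stays positive, and the largest jump tends to zero. For $\alpha\le-1$ the loop-less window does close, so in that version the largest $\alpha_c$ below which the gap always vanishes satisfies $-1\le\alpha_c<0$.

---

[1] G. Grimmett, *Percolation*, 2nd ed. (Springer, 1999).

[2] D. Achlioptas, R. M. D'Souza and J. Spencer, Science **323**, 1453 (2009).

[3] R. M. Ziff, Phys. Rev. Lett. **103**, 045701 (2009).

[4] R. A. da Costa, S. N. Dorogovtsev, A. V. Goltsev and J. F. F. Mendes, Phys. Rev. Lett. **105**, 255701 (2010).

[5] O. Riordan and L. Warnke, Science **333**, 322 (2011); Ann. Appl. Probab. **22**, 1450 (2012).

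[6] S. S. Manna and A. Chatterjee, *A new route to Explosive Percolation*, arXiv:0911.4674.

[7] Y. S. Cho, B. Kahng and D. Kim, *Cluster aggregation model for discontinuous percolation transition*, arXiv:0911.4001.

[8] D. J. Aldous, J. R. Ong and W. Zhou, J. Phys. A **43**, 025001 (2010).

[9] N. Berger, E. B. Procaccia, D. Schmid and D. Sharon, *Cluster-Cluster model in $\mathbb Z^d$*, arXiv:2608.05105.

[10] J. van den Berg, D. Kiss and P. Nolin, *Two-dimensional volume-frozen percolation: deconcentration and prevalence of mesoscopic clusters*, arXiv:1512.05335.

[11] I. Benjamini, O. Häggström and O. Schramm, J. Math. Phys. **41**, 1294 (2000); I. Benjamini and V. Tassion, *Homogenization via sprinkling*, arXiv:1505.06069.

[12] T. E. Harris, Proc. Cambridge Philos. Soc. **56**, 13 (1960); H. Kesten, Commun. Math. Phys. **74**, 41 (1980).

[13] M. Aizenman, J. T. Chayes, L. Chayes, J. Fröhlich and L. Russo, Commun. Math. Phys. **92**, 19 (1983).

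[14] E. J. Friedman and A. S. Landsberg, Phys. Rev. Lett. **103**, 255701 (2009).
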